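\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\title{Exceptional spheres and symplectomorphism groups of weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weak homotopy type of the symplectomorphism group of every weighted projective plane $\CP(a,b,c)$. It is that of the compact group of linear symmetries, which is a $2$-torus when the weights are distinct. The same holds for the identity component of the symplectomorphism group of any compact toric $4$-orbifold with $b_2=1$. The proof shows that the exceptional spheres joining the Hirzebruch--Jung strings of the minimal resolution never degenerate. As applications, we compute the homotopy type of the strict contactomorphism group of every rational ellipsoid in $\C^3$, and we prove that the compactly supported symplectomorphisms of $\R^6$ commuting with a linear circle action with positive weights form a weakly contractible group.
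\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Gromov (\cite{Gromov}) proved that the symplectomorphism group of $\CP^2$ retracts onto $PU(3)$, and that the group $\Symp_c(\R^4)$ of compactly supported symplectomorphisms is contractible. Many other rational $4$-manifolds have since been treated (\cite{Abreu,AbreuMcDuff,LP,Evans}). The usual strategy, which we also follow, is to let the group act on a space of configurations of symplectic spheres with a simple complement. The answer is then governed by the ways in which these spheres degenerate as the almost complex structure varies.

The first orbifolds to consider are the weighted projective planes. Chen (\cite{Chen}) showed that their symplectic structures are unique up to scale and diffeomorphism. Their symplectomorphism groups are the subject of VanHoof's thesis \cite{VanHoof}, which finds the isometry group of a Hirzebruch surface for $\CP(1,1,c)$ and a torus for planes of the form $\CP(1,b,c)$. Hind--Pinsonnault--Wu (\cite{HPW}) proved the related result that $\Symp_c(\C^2/\Z_r)$ is contractible when $\Z_r$ acts by scalars. A plane with a weight equal to $1$ is a compactification of a smooth ellipsoid, where Gromov's theorem applies. To our knowledge, the problem has remained open for planes with three singular points, and also for weights that are not pairwise coprime. We solve it here for all weights.

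\subsection{Toric triangles and their linear symmetries}\label{section:triangles}

Let $\Delta\subseteq\R^2$ be a triangle with primitive inward normals $n_1,n_2,n_3\in\Z^2$, and attach an integer $m_i\geq1$ to its $i$-th edge. Put $T=\R^2/\Z^2$, and let $H$ be the kernel of the map $T^3\to T$ given by $e_i\mapsto m_in_i$. Symplectic reduction of $\C^3$ by $H$ gives an orbifold $(M,\omega)$ with a $T$-action and moment map $\mu\colon M\to\Delta$. By Lerman--Tolman (\cite{LT}), every compact symplectic toric $4$-orbifold with $b_2=1$ arises in this way. We call $M$ a \emph{toric triangle}. When $H$ is the circle with positive weights $(a,b,c)$, where $\gcd(a,b,c)=1$, we get $M=\CP(a,b,c)$.

The \emph{edges} of $M$ are the spheres $N_i=\{z_i=0\}$, and the \emph{vertex} $p_i$ is the fixed point not on $N_i$. The space underlying $M$ is the toric surface $X$ with rays $n_1,n_2,n_3$. We call $N_i$ \emph{labeled} if $m_i>1$, and $p_i$ \emph{singular} if it is a singular point of $X$. The labeled edges and the singular vertices make up the orbifold locus.

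\begin{definition}
$\Symp(M)$ is the group of homeomorphisms of $M$ that lift to symplectic diffeomorphisms in orbifold charts, with the $C^\infty$ topology. We write $G$ for the finite index subgroup that preserves each labeled edge and fixes each singular vertex. The group of \emph{linear symmetries} is the connected compact subgroup
\[
K:=Z_{U(3)}(H)/H\subseteq G.
\]
\end{definition}

The group $K$ is larger than $T$ exactly when $H$ acts on two coordinates, say $z_1$ and $z_2$, by the same character. This means that $m_1=m_2=1$ and that some $u\in\Z^2$ satisfies
\begin{equation}\label{equ:root}
\langle u,n_1\rangle=-1,\qquad \langle u,n_2\rangle=1,\qquad \langle u,n_3\rangle=0.
\end{equation}
In a suitable basis, \eqref{equ:root} gives $n_1=(-1,c)$, $n_2=(1,0)$ and $n_3=(0,-1)$ with $c\geq 1$. Thus $X=\CP(1,1,c)$.

\subsection{Main Results}

\begin{theorem}\label{thm:weighted}
Let $a,b,c$ be positive integers with $\gcd(a,b,c)=1$. The inclusion of the linear symmetries in $\Symp(\CP(a,b,c))$ is a weak homotopy equivalence. Thus
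\[
\Symp(\CP(a,b,c))\simeq
\begin{cases}
T^2 & \text{if the weights are distinct},\\
(U(2)\times U(1))/S^1 & \text{if exactly two weights are equal},\\
PU(3) & \text{if } a=b=c=1.
\end{cases}
\]
\end{theorem}

The last case is Gromov's theorem. Theorem \ref{thm:weighted} is a special case of the following.

\begin{theorem}\label{thm:main}
For every toric triangle $M$, the inclusion $K\hookrightarrow G$ is a weak homotopy equivalence. In particular, $G$ is the identity component of $\Symp(M)$, and the symplectic mapping class group of $M$ is finite.
\end{theorem}

\begin{remark}
The hypothesis $b_2=1$ is needed. The symplectomorphism group of $S^2\times S^2$ with unequal areas does not retract onto the isometry group (\cite{Gromov,Abreu}).
\end{remark}

The geometric input concerns the minimal resolution of $X$. For pairwise coprime weights, Li--Ning (\cite{LN}) showed that two edges become exceptional spheres joining the three Hirzebruch--Jung strings. They used exceptional spheres of least area to reconstruct the toric boundary from the strings, and deduced a Torelli theorem for the strings. To study symplectomorphism groups we need these spheres in families. Proposition \ref{prop:spheres} shows that all of them remain embedded for \emph{every} almost complex structure that is standard near the strings. For the sphere of least area, this is an instance of a lemma of Pinsonnault (\cite[Lemma 1.2]{Pinsonnault}). We use that sphere to force every other pseudoholomorphic sphere into an effective divisor class of $X$, which controls the remaining ones.

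Theorem \ref{thm:weighted} has consequences in dimensions five and six. Let
\[
h=\pi\bigl(a|z_1|^2+b|z_2|^2+c|z_3|^2\bigr),\qquad \Sigma=h^{-1}(1),
\]
and let $\lambda$ be the restriction of the radial Liouville form to $\Sigma$. Up to scale, these are the ellipsoids in $\C^3$ with periodic Reeb flow. Let $\widetilde K\subseteq U(3)$ be the subgroup preserving $h$.

\begin{corollary}\label{cor:contact}
The inclusion of $\widetilde K$ in the group $\Aut(\Sigma,\lambda)$ of diffeomorphisms preserving $\lambda$ is a weak homotopy equivalence.
\end{corollary}

For the round sphere this follows from Gromov's theorem; see \cite{CS} for strict contactomorphism groups of round spheres. The second application is an equivariant six-dimensional version of the contractibility of $\Symp_c(\R^4)$.

\begin{corollary}\label{cor:six}
The group of compactly supported symplectomorphisms of $\C^3$ that commute with a given linear circle action with positive weights is weakly contractible.
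\end{corollary}

\subsection{Structure of the paper}

In Section \ref{section:prelim}, we bring families of symplectomorphisms into normal form near vertices and edges.

\medskip\noindent In Section \ref{section:spheres}, we prove the non-degeneration result and convert it into a parametric isotopy statement on the orbifold.

\medskip\noindent In Section \ref{section:groups}, we prove Theorems \ref{thm:weighted} and \ref{thm:main}. Subsection \ref{section:isolated} treats isolated singularities. Subsection \ref{section:cyclic} deduces a result on cyclic quotients of $\C^2$, which Subsection \ref{section:labeled} uses to treat labeled edges.

\medskip\noindent In Section \ref{section:six}, we prove the two corollaries.

\medskip\noindent Throughout the paper, a \emph{family} is a smooth family $\phi_s$ parametrized by a closed disc $D$ of dimension $k\geq0$, with $\partial D=\varnothing$ if $k=0$. Neighborhoods and supports are uniform in $s$. By the usual smoothing argument, Theorem \ref{thm:main} is equivalent to the statement that every family in $G$ with boundary values in $K$ can be deformed into $K$ relative to $\partial D$.

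\section{Preliminaries on symplectomorphisms of toric triangles}\label{section:prelim}

\subsection{Complements of edges}

Using $H$ to make $z_i$ real and positive identifies $M\setminus N_i$ symplectically with $E_i/\Gamma_i$. Here $E_i\subseteq\C^2$ is an open ellipsoid and $\Gamma_i$ is a finite diagonal group. We always use this as the chart at $p_i$. The two edges through $p_i$ lift to the coordinate axes.

We use the following three known results. The cotangent bundles carry their canonical forms.

\begin{theorem}[\cite{Gromov}, \cite{Evans}, \cite{Wendl}]\label{thm:known}
The groups $\Symp_c(\C^2)$, $\Symp_c(T^*S^1\times\C)$ and $\Symp_c(T^*T^2)$ are weakly contractible.
\end{theorem}

\begin{lemma}\label{lem:complement}
Let $Z$ be a nonempty union of edges containing all labeled edges. According as $Z$ has one, two or three edges, let $W$ be $\C^2/\Gamma_i$ (where $Z=N_i$), $T^*S^1\times\C$ or $T^*T^2$. Then $\Symp_c(M\setminus Z)$ is weakly contractible if and only if $\Symp_c(W)$ is.
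\end{lemma}

\begin{proof}
Put the origin of $\R^2$ at the remaining vertex, inside the remaining edge, or inside $\Delta$, respectively. Action-angle coordinates identify $M\setminus Z$ with an open subset $V\subseteq W$ whose moment image is convex and contains the origin. Rescaling the action coordinates defines a Liouville flow on $W$. In negative time it preserves $V$ and moves any compact set into $V$. Conjugation by this flow therefore moves any compact family in $\Symp_c(W)$ into $\Symp_c(V)$, while preserving $\Symp_c(V)$. Hence the inclusion is a weak equivalence.
\end{proof}

\subsection{Linearization at a vertex}

We often cut off a Hamiltonian $F$ by a function $\chi$ of the moment map. Since $X_{\chi F}=\chi X_F+FX_\chi$ and $X_\chi$ is tangent to the $T$-orbits, this preserves tangency to any edge.

\begin{lemma}\label{lem:vertex}
Let $\phi_s$ be a family fixing a vertex $p$. After a deformation supported in an arbitrarily small neighborhood of $p$, each $\phi_s$ is given near $p$ by a unitary matrix. An edge preserved by $\phi_s$ is preserved throughout, and if such an edge contains $p$, the matrix is diagonal. The deformation is stationary for those $s$ for which $\phi_s$ is already unitary on a prescribed neighborhood of $p$.
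\end{lemma}

\begin{proof}
Lift $\phi_s$ to a germ $\tilde\phi_s$ on $(\C^2,0)$. It normalizes the local group $\Gamma$. The germs $\tau^{-1}\tilde\phi_s(\tau z)$ join it to its derivative $A_s$. Since $\Gamma$ is orthogonal and is normalized by $A_s$, the matrix $A_s^TA_s$ commutes with $\Gamma$. So in the polar decomposition $A_s=U_s\exp(B_s)$, the matrix $B_s$ commutes with $\Gamma$. The path $U_s\exp(\tau B_s)$ then joins $A_s$ to $U_s\in U(2)$.

All these germs induce the same automorphism of $\Gamma$. Their path is therefore generated by $\Gamma$-invariant Hamiltonians vanishing at $0$, which we cut off radially. If $\tilde\phi_s$ preserves an axis, then $A_s$ preserves this axis and its symplectic complement. Hence the whole path preserves the axis, and $U_s$ is diagonal. The Hamiltonians vanish when $\tilde\phi_s$ is unitary.
\end{proof}

\subsection{Linearization along edges}

For a smooth function $f$ on an open subset of $\Delta$, let $\psi_f$ be the time-one flow of $f\circ\mu$. It acts on $\mu^{-1}(x)$ by $\exp(df_x)\in T$. In particular $\psi_f\in T$ when $f$ is affine.

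\begin{proposition}\label{prop:edges}
Let $Z$ be a nonempty union of edges containing all labeled edges. Let $\phi_s\in G$ be a family such that
\begin{itemize}[nosep]
\item each edge of $Z$ is preserved by all $\phi_s$ and has a vertex fixed by all $\phi_s$;
\item for $s\in\partial D$, the map $\phi_s$ agrees near $Z$ with an element of $T$.
\end{itemize}
Then $\phi_s$ can be deformed relative to $\partial D$, through elements of $G$ preserving each edge of $Z$, so that it agrees near $Z$ with a family $t_s\in T$.
\end{proposition}

\begin{proof}
{\bf Step 1:} The vertices.

Suppose that a vertex $q$ of an edge $N\subseteq Z$ is not fixed by all $\phi_s$. Then $q$ is not singular, and the other edge through $q$ is not in $Z$, so it is unlabeled. The local group at $q$ therefore acts only in the direction normal to $N$. The other vertex of $N$ is fixed, so $\phi_s(q)$ lies on an axis of the ellipsoid chart at $q$. We move it back to $q$ by a cut-off translation along this axis. By Lemma \ref{lem:vertex}, we may now assume that $\phi_s$ agrees with an element of $T$ near each vertex of $Z$.

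\medskip
{\bf Step 2:} The open edges.

Let $N\subseteq Z$ have label $m$. A neighborhood of the open edge is the $\Z_m$-quotient of a neighborhood of $Q=I\times S^1\times\{0\}$ in $I\times S^1\times\C$, where $I$ is an open interval. In coordinates $(x,\theta,z)$ the form is the product form, and $x$ and $y=\pi|z|^2$ are affine functions of $\mu$. Near each end of $Q$, the map $\phi_s$ rotates $\theta$ and $z$. Hence it acts trivially on the fundamental group of the punctured neighborhood, and it lifts to a $\Z_m$-equivariant germ along $Q$.

Lift $\phi_s|_Q$ to the universal cover, and let $\alpha_0,\alpha_1\in\R$ be its translation amounts at the two ends. The normal derivative of $\phi_s$ is a map $Q\to SL(2,\R)$ which is a constant rotation near each end. Its polar angle thus lifts to a real function, with end values $2\pi\beta_0$ and $2\pi\beta_1$. Fix a function $\chi$ on $I$ equal to $0$ near the first end and to $1$ near the second, and put
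\[
\alpha=\alpha_0+(\alpha_1-\alpha_0)\chi+\kappa\chi',\qquad
\beta=\beta_0+(\beta_1-\beta_0)\chi,\qquad
f=\int\alpha\,dx+\beta(x)y.
\]
The germ $g_s=\psi_f^{-1}\phi_s$ is the identity near both ends, and $g_s|_Q$ has no net twist. We choose the constant $\kappa$ so that $g_s|_Q$ also has zero flux. These choices are smooth in $s$, and $g_s$ is the identity for $s\in\partial D$. We contract $g_s$ to the identity in three stages.
\begin{enumerate}[nosep]
\item The compactly supported Hamiltonian group of the cylinder $Q$ is weakly contractible, by the theorems of Smale (\cite{Smale}) and Moser. Using Hamiltonians independent of $z$, we arrange that $g_s$ fixes $Q$ pointwise.
\item The normal derivative now has the form $e^{i\gamma}\exp(B)$, where the real function $\gamma$ and the symmetric matrix $B$ have compact support, and $B$ commutes with $\Z_m$. Scaling $\gamma$ and $B$ to zero is realized by invariant Hamiltonians quadratic in $z$.
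\item Now $g_s$ has the $1$-jet of the identity along $Q$. The midpoint and the difference of two points identify a neighborhood of the diagonal, equivariantly, with a neighborhood of the zero section in the cotangent bundle. The graph of $g_s$ becomes the graph of a closed $1$-form with zero $1$-jet along $Q$. Scale this form to zero. The resulting isotopy fixes $Q$, so it has unique Hamiltonians vanishing on $Q$.
\end{enumerate}
All the Hamiltonians are $\Z_m$-invariant, vanish near the ends of $Q$, and vanish for $s\in\partial D$. We cut them off in $|z|$, away from the other edges. This makes $\phi_s=\psi_f$ near the open edge.

\medskip
{\bf Step 3:} Passing to a single element of $T$.

On a neighborhood $U$ of $\mu(Z)$ in $\Delta$, the map $\phi_s$ now acts on $\mu^{-1}(x)$ by an element $\sigma_s(x)\in T$, and locally $\sigma_s=\exp(df_s)$. We claim that $f_s$ can be chosen globally on $U$. If $Z$ has at most two edges, we take $U$ simply connected.

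Otherwise $M\setminus Z=\Delta^\circ\times T$. Take a loop $\gamma$ in $U\cap\Delta^\circ$ parallel to $\partial\Delta$. Then $\gamma\times\{0\}$ bounds a disc of zero area in $M\setminus Z$, and so does its image under $\phi_s$. In particular $\sigma_s\circ\gamma$ is contractible, so $\sigma_s=\exp(\eta)$ for a closed $1$-form $\eta$ on $U$. By Stokes' theorem, the area of the image disc is $\pm\oint_\gamma\eta$. Thus $\eta$ is exact, which proves the claim.

Choose $f_s$ smoothly in $s$, and let $\ell_s$ be its affine approximation at one vertex of $Z$. For $s\in\partial D$ we have $f_s=\ell_s$. Extend $\ell_s-f_s$ to $\Delta$ by a fixed cutoff. The deformation $\psi_{\tau(\ell_s-f_s)}\circ\phi_s$, for $0\leq\tau\leq1$, ends at a family equal to $t_s=\psi_{\ell_s}$ near $Z$.
\end{proof}

\section{Holomorphic spheres in the minimal resolution}\label{section:spheres}

In this section no edge is labeled. Let $\J$ be the space of $\omega$-compatible almost complex structures on $M$ that equal $i$, in the charts, near the singular vertices. Fix a $T$-invariant $J_0\in\J$. The edges are $J_0$-holomorphic, since they are components of fixed sets of circles.

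Let $\pi\colon Y\to M$ be obtained by taking the minimal resolution of each singular vertex in its chart. Over each singular vertex lies a \emph{string}, that is, a negative definite chain of spheres $S_j$ with $S_j^2\leq-2$. Every $J\in\J$ lifts to $Y$.

For a compact family in $\J$, the lifts are compatible with one $T$-invariant symplectic form $\omega_Y$. To construct it, add to $\pi^*\omega$ a small multiple of the curvature form of a relatively ample divisor, with the curvature supported where the structures are standard. Its class is
\begin{equation}\label{equ:class}
[\omega_Y]=\pi^*[\omega]-\sum_j\varepsilon_jS_j,\qquad \varepsilon_j>0.
\end{equation}
By Delzant's theorem, $Y$ is equivariantly diffeomorphic to the minimal resolution of the toric surface $X$. We use this to regard homology classes of $Y$ as divisor classes, and we call a class \emph{effective} if it contains an effective algebraic divisor. An effective class always contains a $T$-invariant effective divisor. We refer to \cite{CLS} for the toric geometry used below.

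We write $N_i$ also for the proper transform of an edge, and $\bar N_i$ for the corresponding divisor on $X$. Put $\deg A=\pi^*[\omega]\cdot A$ and $d_i=\deg N_i$. The $d_i$ are the lattice lengths of the edges of $\Delta$, so $\sum d_in_i=0$. We number the edges so that $d_1$ is smallest.

\subsection{Effective classes}

The divisor $-K_X$ is ample and $\pi^*K_X-K_Y$ is an effective combination of the $S_j$. Hence $K_Y\cdot N_i<0$, that is, $N_i^2\geq-1$. We call $N_i$ an \emph{exceptional edge} if $N_i^2=-1$.

\begin{lemma}\label{lem:effective}
The following hold.
\begin{enumerate}[nosep]
\item If $A\cdot N_1\geq0$ and $A\cdot S_j\geq0$ for all $j$, then $\pi_*A\sim k_2\bar N_2+k_3\bar N_3$ with integers $k_2,k_3\geq0$.
\item If $N_i$ is exceptional, then $\bar N_i$ is the only effective invariant divisor in its class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $A$ as an integral combination of the components of the boundary cycle of $Y$. Two adjacent rays form a lattice basis. So, after adding a principal divisor, the coefficients of $N_1$ and of one of its neighbors vanish. The other neighbor then has coefficient $A\cdot N_1\geq0$.

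Move away from $N_1$ along either adjacent string. If $a_-,a,a_+$ are three consecutive coefficients, with $a$ belonging to $S_j$, then $a_++a_-+aS_j^2=A\cdot S_j\geq0$. Thus $a\geq a_-\geq0$ implies $a_+\geq2a-a_-\geq a$. The coefficients therefore stay nonnegative up to and including those of $N_2$ and $N_3$.

(2) Suppose that $\bar N_i+\dv(\chi^u)\geq0$. Then $\langle u,n_i\rangle\geq-1$ and $\langle u,n_j\rangle\geq0$ for $j\neq i$. Each new ray $v$ of the minimal resolution is a combination of two of the $n_j$ with coefficients in $(0,1)$. So the integer $\langle u,v\rangle$ exceeds $-1$, and $N_i+\dv(\chi^u)\geq0$ on $Y$. Since $N_i$ is a negative curve, $u=0$.
\end{proof}

The next lemma extends the computation in \cite[Lemma 3.3]{LN}.

\begin{lemma}\label{lem:cases}
Suppose that $X$ is not $\CP(1,1,c)$ for any $c\geq1$. Then $N_1$ is exceptional, and both vertices of any exceptional edge are singular. If $p_1$ is also singular, then $N_2$ or $N_3$ is exceptional.
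\end{lemma}

\begin{proof}
If $N_1^2\geq0$, Riemann--Roch gives $u\neq0$ with $N_1+\dv(\chi^u)\geq0$. Since $\sum d_i\langle u,n_i\rangle=0$ and $d_1$ is smallest, $u$ satisfies \eqref{equ:root} after possibly exchanging the indices $2$ and $3$. This is excluded.

If $p_j$ is a smooth vertex on $N_i$, then $\bar N_j$ generates the class group. So $\bar N_i$ is equivalent to a positive multiple of $\bar N_j$, and $N_i$ is not exceptional by Lemma \ref{lem:effective}(2).

Finally, suppose that all three vertices are singular. Then $N_2\cdot N_3=0$. If both had nonnegative square, they would be proportional by the Hodge index theorem. This is impossible, because the string over $p_3$ meets $N_2$ and misses $N_3$.
\end{proof}

\subsection{Exceptional edges do not degenerate}

\begin{proposition}\label{prop:spheres}
Let $J\in\J$.
\begin{enumerate}[nosep]
\item Suppose that $X$ is not $\CP(1,1,c)$ for any $c\geq1$. The class of each exceptional edge $N_i$ contains a unique embedded $J$-sphere $N_i(J)$. There are no other embedded $J$-spheres of square $-1$ in $Y$.
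\item Suppose that $X=\CP(1,1,c)$ with $c\geq2$, and let $S$ be the sphere over $p_3$. The class $N_1$ contains a unique embedded $J$-sphere $N_1(J)$ through the point $N_1\cap S$.
\end{enumerate}
These spheres depend smoothly on $J$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Spheres outside the strings.

Let $C$ be a simple $J$-sphere other than the $S_j$. Positivity of intersections and \eqref{equ:class} give $C\cdot S_j\geq0$ and $\deg C>0$. Suppose moreover that $K_Y\cdot C<0$. The adjunction inequality $C^2+K_Y\cdot C\geq-2$ gives $C^2-K_Y\cdot C\geq0$, so $\chi(\mathcal O_Y(C))\geq1$. The class $K_Y-C$ has negative degree and is not effective. Hence the class of $C$ is effective. Its degree is then a positive sum of $d_i$'s, so $\deg C\geq d_1$.

\medskip
{\bf Step 2:} Stable curves.

Let $N$ be one of the classes in the statement. It is represented by an embedded symplectic sphere of square $-1$ in case (1), and of square $0$ in case (2). The corresponding Gromov--Witten invariant is $1$ (\cite{MS}). So there is a stable genus zero $J$-curve in class $N$, passing through the given point in case (2). Write
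\[
N=\sum_\alpha k_\alpha C_\alpha+R,
\]
where the $C_\alpha$ are simple spheres outside the strings, $k_\alpha\geq1$, and $R$ is a nonnegative combination of the $S_j$.

It suffices to show that $\sum k_\alpha=1$. Indeed, $N\cdot R\geq0$ and $K_Y\cdot R\geq0$, so the sphere $C=N-R$ then satisfies
\[
-2\leq C^2+K_Y\cdot C=-2-2N\cdot R-K_Y\cdot R+R^2\leq-2+R^2.
\]
The strings are negative definite, so $R=0$. Equality in the adjunction inequality means that $C$ is embedded.

\medskip
{\bf Step 3:} The edge $N_1$.

Since $K_Y\cdot N_1<0\leq K_Y\cdot R$, some $C_\alpha$ has $K_Y\cdot C_\alpha<0$. By Step 1, it has degree at least $d_1$. All the $C_\alpha$ have positive degree and $\sum k_\alpha\deg C_\alpha=d_1$. Thus $\sum k_\alpha=1$.

\medskip
{\bf Step 4:} The other exceptional edges.

Let $N=N_i$ be exceptional. Each $C_\alpha$ either equals $N_1(J)$ or satisfies $C_\alpha\cdot N_1\geq0$. By Lemma \ref{lem:effective}(1), in both cases $\pi_*C_\alpha$ is equivalent to an effective invariant divisor $F_\alpha$. This divisor is nonzero because its degree is positive. Lemma \ref{lem:effective}(2) gives $\sum k_\alpha F_\alpha=\bar N_i$, so $\sum k_\alpha=1$.

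\medskip
{\bf Step 5:} Uniqueness.

Uniqueness in each class follows from positivity of intersections. Smooth dependence then follows from automatic transversality (\cite{HLS}) and the implicit function theorem.

In case (1), suppose that $C$ is any other embedded $J$-sphere of square $-1$. Its class is effective by Step 1. It meets the $S_j$ and the exceptional edges nonnegatively, since their classes have irreducible $J$-holomorphic representatives different from $C$. It meets the remaining edges nonnegatively, since these are nef. Writing its class as an effective invariant divisor gives $C^2\geq0$, a contradiction.
\end{proof}

\subsection{Isotopies on the orbifold}\label{section:isotopy}

Assume that $X\neq\CP^2$. If $p_1$ is smooth, set $Z=N_1$; this includes $X=\CP(1,1,c)$. If $p_1$ is singular, we may assume by Lemma \ref{lem:cases} that $N_2$ is exceptional, and we set $Z=N_1\cup N_2$. In both cases $Z$ contains all singular vertices. By Theorem \ref{thm:known} and Lemma \ref{lem:complement},
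\begin{equation}\label{equ:contractible}
\Symp_c(M\setminus Z)\text{ is weakly contractible.}
\end{equation}

\begin{proposition}\label{prop:isotopy}
Let $\phi_s\in G$ be a family with boundary values in $T$ which is unitary near the singular vertices. If $X=\CP(1,1,c)$, assume that $\phi_s$ is the identity near $p_3$. Then $\phi_s$ can be deformed in $G$, relative to $\partial D$, to a family preserving each edge of $Z$. If every $\phi_s$ preserves $N_1$, then so does the whole deformation.
\end{proposition}

\begin{proof}
{\bf Step 1:} A family of spheres.

The structure $J_{s,0}=(\phi_s)_*J_0$ belongs to $\J$. Interpolating the associated metrics and applying polar decomposition gives $J_{s,t}\in\J$ with $J_{s,t}=J_0$ if $t=1$ or $s\in\partial D$. If $\phi_s$ preserves $N_1$, the metrics are block diagonal for $TN_1\oplus TN_1^\omega$, so $N_1$ is holomorphic for every $J_{s,t}$. For each edge $N_i\subseteq Z$, put
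\[
C^i_{s,t}=\pi\bigl(N_i(J_{s,t})\bigr).
\]
This equals $N_i$ if $t=1$ or $s\in\partial D$.

We claim that $C^i_{s,0}=\phi_s(N_i)$. The map $\phi_s$ lifts to $Y$ and carries $N_i$ to an embedded $J_{s,0}$-sphere. In case (1) of Proposition \ref{prop:spheres}, this sphere is $N_j(J_{s,0})$ for some $j$. It meets the same two strings as $N_i$, so $j=i$. In case (2), the lift fixes $S$ and $\pi^*[\omega]$, so it acts trivially on homology. It also fixes the point $N_1\cap S$. The claim follows.

\medskip
{\bf Step 2:} The spheres near a singular vertex.

Let $p\in N_i$ be singular. Write the generator of the local group as $(x,y)\mapsto(\zeta x,\zeta^qy)$, where $\zeta$ has order $r$, $1\leq q<r$, and $N_i=\{y=0\}$. The sphere $N_i(J_{s,t})$ meets the string over $p$ once, transversely, in the same end component as $N_i$. The toric chart along this component has coordinates $(v,w)=(x^r,yx^{-q})$, and the component is $\{v=0\}$. So near the string the sphere is a holomorphic graph $w=k(v)$. Its preimage in $\C^2$ is the smooth disc
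\[
y=x^qk(x^r).
\]
If $q>1$, this disc is tangent to the $x$-axis. If $q=1$, the string is a single sphere and the local group is scalar. The same description then holds after a unitary change of coordinates, and the tangent line records the intersection point with the string. In both cases the disc depends smoothly on $(s,t)$.

When $Z$ has two edges, the two spheres are disjoint in $Y$. So their images meet only at $p_3$, and the two discs there are transverse.

\medskip
{\bf Step 3:} Flattening the discs.

We use a cutoff of the kind in \cite[Lemma 2.3]{Gompf}. Let $L$ be the tangent line of the disc at $p$, or of the first disc if there are two. Near $0$, this disc is a holomorphic graph $g$ over $L$ with $|g(z)|\leq A|z|^2$. A second disc is a holomorphic graph over $L^\perp$ with $|g(z)|\leq A|z|$. The constant $A$ is uniform in $(s,t)$.

For small $\rho>0$, choose a function $\chi$ with values in $[0,1]$ that vanishes near $0$, equals $1$ on $[\rho,\infty)$, and satisfies $\tau|\chi'(\tau)|<1/A$ for all $\tau$. Replace each $g(z)$ by $\chi(|z|)g(z)$. The new graphs are invariant under the local group. They are symplectic because $|\bar\partial(\chi g)|<1$. The two bounds on $|g|$ show that they still meet only at $0$ if $\rho$ is small.

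The surfaces $C^i_{s,t}$ now coincide near each singular vertex with a complex line, or with two orthogonal complex lines. For small $\rho$, nothing has changed when $t\in\{0,1\}$ or $s\in\partial D$. Nor has $C^1_{s,t}$ changed if it was $N_1$.

\medskip
{\bf Step 4:} Extending the isotopy.

The line $L$ can move only when the local group is scalar. Its motion is then induced by unitary matrices, which we generate by cut-off quadratic Hamiltonians. After undoing this motion, the surfaces are stationary near the singular vertices.

Elsewhere they are disjoint embedded symplectic surfaces. Let $\nu$ be their velocity in $t$, taken in the symplectic normal bundle. The form $\iota_\nu\omega$ vanishes on their tangent spaces. So there are Hamiltonians, supported away from the singular vertices, which vanish on the surfaces and have Hamiltonian vector field $\nu$ along them. These can be chosen smoothly in $(s,t)$, and equal to zero for $s\in\partial D$.

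Altogether we obtain $\Psi_{s,t}\in G$ with $\Psi_{s,t}(C^i_{s,0})=C^i_{s,t}$, equal to the identity if $t=0$ or $s\in\partial D$. The required deformation is $\Psi_{s,t}\circ\phi_s$.
\end{proof}

\section{Symplectomorphism groups of toric triangles}\label{section:groups}

\subsection{Isolated singularities}\label{section:isolated}

\begin{proposition}\label{prop:isolated}
Theorem \ref{thm:main} holds if no edge is labeled. If all three vertices are singular, then a family preserving $N_1$, with boundary values in $T$, can be deformed into $T$ relative to $\partial D$ through maps preserving $N_1$.
\end{proposition}

\begin{proof}
For $\CP^2$ this is Gromov's theorem, so assume that $X\neq\CP^2$. Let $\phi_s\in G$ have boundary values in $K$. By Lemma \ref{lem:vertex}, we may assume that it is unitary near the singular vertices.

If $X$ is not of the form $\CP(1,1,c)$, then $K=T$. If $X=\CP(1,1,c)$, then $K=U(2)/\Z_c$ acts in the chart at $p_3$ by all unitary maps. So there is a unique $k_s\in K$ with the same germ as $\phi_s$ at $p_3$. It suffices to deform $k_s^{-1}\phi_s$ into $T$, and we replace $\phi_s$ by this family.

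Take $Z$ as in Subsection \ref{section:isotopy}. By Proposition \ref{prop:isotopy}, we may assume that $\phi_s$ preserves each edge of $Z$. Each of these edges has a singular vertex. By Proposition \ref{prop:edges}, we may therefore assume that $\phi_s=t_s\in T$ near $Z$. Now $t_s^{-1}\phi_s$ is a family in $\Symp_c(M\setminus Z)$ which is the identity on $\partial D$. By \eqref{equ:contractible}, it contracts relative to $\partial D$, so $\phi_s$ deforms to $t_s$.

For the last assertion, each of the deformations just used preserves $N_1$ if the original family does.
\end{proof}

\subsection{Cyclic quotients of \texorpdfstring{$\C^2$}{C2}}\label{section:cyclic}

For scalar actions, the following statement is \cite[Theorem 1.2]{HPW}.

\begin{proposition}\label{prop:cyclic}
Let $\Gamma\subseteq U(2)$ be a finite diagonal group acting freely on $\C^2\setminus\{0\}$. Then $\Symp_c(\C^2/\Gamma)$ is weakly contractible.
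\end{proposition}

\begin{proof}
We may assume that $r=|\Gamma|\geq2$. Let $n_2,n_3$ span the cone of the toric surface $\C^2/\Gamma$. Choose a primitive vector $n_1=-\alpha n_2-\beta n_3$ with rational $\alpha,\beta>1$, and let $M$ be a toric triangle with these normals and no labeled edges. Its local groups have orders $r$, $r\alpha$ and $r\beta$, so all three vertices are singular. Since $d_1:d_2:d_3=1:\alpha:\beta$, the edge $N_1$ has least degree. By Lemma \ref{lem:complement}, it suffices to show that $\Symp_c(M\setminus N_1)$ is weakly contractible.

Let $\phi_s$ be a family in this group which is the identity on $\partial D$. Proposition \ref{prop:isolated} gives a deformation $\phi_{s,t}$, relative to $\partial D$ and preserving $N_1$, with $\phi_{s,1}\in T$. On the whole boundary of $D\times[0,1]$, these maps agree near $N_1$ with elements of $T$. Apply Proposition \ref{prop:edges} to this larger family, with $Z=N_1$. It makes $\phi_{s,t}$ equal to some $u_{s,t}\in T$ near $N_1$ without changing the boundary values. Then $u_{s,t}^{-1}\phi_{s,t}$ contracts $\phi_s$ in $\Symp_c(M\setminus N_1)$.
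\end{proof}

\subsection{Labeled edges}\label{section:labeled}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:isolated}, we may assume that the union $Z$ of the labeled edges is nonempty. If $Z$ is a single edge, the local group at the opposite vertex acts freely away from the origin. Hence $\Symp_c(M\setminus Z)$ is weakly contractible in all cases, by Theorem \ref{thm:known}, Lemma \ref{lem:complement} and Proposition \ref{prop:cyclic}.

Let $\phi_s\in G$ have boundary values in $K$. Suppose first that $Z$ has at least two edges, or is a single edge with a singular vertex. Then $K=T$ by Subsection \ref{section:triangles}, and each edge of $Z$ has a vertex fixed by $G$. By Proposition \ref{prop:edges}, we may assume that $\phi_s=t_s\in T$ near $Z$. Contracting $t_s^{-1}\phi_s$ in $\Symp_c(M\setminus Z)$ deforms $\phi_s$ into $T$.

Otherwise $Z$ is a single edge, say $N_3$, and $X$ is smooth at both of its vertices. Then \eqref{equ:root} holds, so $K=(U(2)\times U(1))/H$. This group acts transitively on $N_3$, and the stabilizer of $p_1$ is $T$. Since $D$ is contractible, we can choose $k_s\in K$ with $k_s(p_1)=\phi_s(p_1)$. The family $k_s^{-1}\phi_s$ fixes $p_1$ and has boundary values in $T$. The preceding argument deforms it into $T$, and therefore deforms $\phi_s$ into $K$.
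\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
The labels of $\CP(a,b,c)$ are $\gcd(b,c)$, $\gcd(a,c)$ and $\gcd(a,b)$, which are pairwise coprime. The surface $X$ is a weighted projective plane with pairwise coprime weights, so its singular points have local fundamental groups of distinct orders. Thus no symplectomorphism permutes the labeled edges or the singular vertices nontrivially. Hence $G=\Symp(\CP(a,b,c))$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Ellipsoids and circle actions in dimension six}\label{section:six}

Let $M=\CP(a,b,c)$. The Reeb flow $R_\theta$ of $(\Sigma,\lambda)$ is the circle action with weights $(a,b,c)$. Its quotient is $M$, and $K=\widetilde K/S^1$.

\begin{proof}[Proof of Corollary \ref{cor:contact}]
A diffeomorphism preserving $\lambda$ commutes with the Reeb flow, so it descends to a symplectomorphism of $M$. If it descends to the identity, then on the free part it has the form $x\mapsto R_{\theta(x)}x$. Preservation of $\lambda$ forces $\theta$ to be constant.

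Since $H^1(M;\R)=0$, symplectic isotopies of $M$ are Hamiltonian. They lift to $\Aut(\Sigma,\lambda)$, smoothly in parameters, by using their normalized Hamiltonians as contact Hamiltonians. As $\Symp(M)$ is connected by Theorem \ref{thm:weighted}, we obtain a fibration
\[
S^1\longrightarrow\Aut(\Sigma,\lambda)\longrightarrow\Symp(M).
\]
Compare it with $S^1\to\widetilde K\to K$. The result follows from Theorem \ref{thm:weighted} and the five lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:six}]
We may assume that the action is effective, and so is generated by $h$. A compactly supported symplectomorphism commuting with it preserves $h$ and fixes the origin. Its derivative at the origin commutes with the action. Since the weights are positive, this derivative is complex linear, and so lies in $\widetilde K$. The rescaling in Lemma \ref{lem:vertex} therefore deforms any compact family into the subgroup $\mathcal G$ of maps that agree near $0$ with an element of $\widetilde K$. It remains to show that $\mathcal G$ is weakly contractible.

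Identify $\C^3\setminus\{0\}$ with $\Sigma\times(0,\infty)$, with symplectic form $d(h\lambda)$. Reduction at each level sends an element of $\mathcal G$ to a smooth path $\gamma_h\in\Symp(M)$. This path is the identity for large $h$, and is a constant element of $K$ for small $h$. The space $\mathcal P$ of such paths is a model for the homotopy fiber of $K\to\Symp(M)$. It is weakly contractible by Theorem \ref{thm:weighted}.

Given $\gamma\in\mathcal P$, lift it using normalized Hamiltonians to a path $\Psi_h\in\Aut(\Sigma,\lambda)$ which is the identity for large $h$. For small $h$, this path is a constant element of $\widetilde K$. Define
\[
g(x,h)=h\,\lambda\bigl(\partial_h\Psi_h(x)\bigr),\qquad
\Phi_\gamma(x,h)=\bigl(R_{g(x,h)}\Psi_h(x),\,h\bigr).
\]
The function $g$ is invariant under the circle, so $\Phi_\gamma$ is an equivariant diffeomorphism. Moreover
\[
\Phi_\gamma^*(h\lambda)=h\lambda+g\,dh+h\,dg=h\lambda+d(hg).
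\]
Thus $\Phi_\gamma\in\mathcal G$, and $\gamma\mapsto\Phi_\gamma$ is a section of $\mathcal G\to\mathcal P$.

An element of the kernel has the form $(x,h)\mapsto(R_{\theta(x,h)}x,h)$ on the free part. It is symplectic exactly when $dh\wedge d\theta=0$, that is, when $\theta$ depends only on $h$. So the kernel is the vector space of real functions $\theta(h)$ that vanish for large $h$ and are constant for small $h$. Hence $\mathcal G$ is the product of $\mathcal P$ with a vector space, and is weakly contractible.
\end{proof}

\end{document}
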